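\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Homeomorphic spectra and extended centroids]{Homeomorphic spectra, extended centroids, and the Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Wang and Yee proved that the prime spectrum of a left noetherian $k$-algebra $R$ with $\dim_k R<|k|$ determines which primes are rational, and hence whether $R$ satisfies the Dixmier--Moeglin equivalence. We show that the spectrum determines much more, and that no chain condition is needed. For every algebra with $\dim_kR<|k|$ and every prime ideal $P$, the topological space $\Spec(R)$ determines the transcendence degree of the extended centroid of $R/P$. When this degree is at least two, it determines the extended centroid itself, up to perfect closure. It follows that the Dixmier--Moeglin equivalence and its strong form are topological invariants of all Jacobson algebras satisfying the dimension bound. Examples show that the Jacobson condition, the dimension bound, the threshold two, and the passage to perfect closures are all necessary.
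\end{abstract}

\maketitle

\section{Introduction}

The simple modules of an infinite-dimensional algebra can rarely be classified, but their annihilators, the primitive ideals, often can. The prototype is the theorem of Dixmier and Moeglin \cite{Dix,Moe}. It says that for a prime ideal $P$ of the enveloping algebra of a finite-dimensional complex Lie algebra,
\[
P\text{ is locally closed}\iff P\text{ is primitive}\iff P\text{ is rational}.
\]
These conditions make sense in any unital algebra $R$ over a field $k$. We call $P$ \emph{rational} if the extended centroid $C(R/P)$, the centre of the Martindale ring of quotients, is algebraic over $k$. When $R$ is left noetherian, this field is the centre of the Goldie quotient ring of $R/P$; see \cite{Lor08}. We say that $R$ satisfies the \emph{Dixmier--Moeglin equivalence} if the three conditions agree for all primes. It can fail even for finitely generated noetherian algebras \cite{Lor77}.

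Bell, Wang and Yee \cite[Theorem 1.1]{BWY} showed that, for left noetherian $k$-algebras of dimension less than $|k|$, the equivalence depends only on the topology of the prime spectrum. The heart of their proof is that the topology decides whether $C(R/P)$ is algebraic over $k$. Our main result is that, for arbitrary algebras, the topology recovers this field as soon as its transcendence degree is at least two. We write $C^{\perf}$ for the perfect closure of a field $C$, so that $C^{\perf}=C$ in characteristic zero.

\begin{theorem}\label{thm:main1}
Let $k$ and $k'$ be fields, let $R$ be a $k$-algebra, and let $S$ be a $k'$-algebra. Suppose that
\begin{equation}\label{eq:dim}
\max(\dim_kR,\ \dim_{k'}S)<\min(|k|,|k'|).
\end{equation}
Let $\Psi\colon\Spec(R)\to\Spec(S)$ be a homeomorphism, let $P\in\Spec(R)$, and put $C=C(R/P)$ and $C'=C(S/\Psi(P))$.
\begin{enumerate}
\item[(a)] We have $\trdeg_kC=\trdeg_{k'}C'$. In particular, $P$ is rational if and only if $\Psi(P)$ is.
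\item[(b)] If this transcendence degree is at least two, then there is a field isomorphism $C^{\perf}\to C'^{\,\perf}$ carrying the elements algebraic over $k$ onto the elements algebraic over $k'$.
\end{enumerate}
\end{theorem}

For instance, suppose that a countably generated prime complex algebra has spectrum homeomorphic to that of $\mathbb C[x_1,\dots,x_n]$, with $n\ge2$. Then its extended centroid is a purely transcendental extension of $\mathbb C$ of degree $n$.

Part (a) shows exactly what can replace the noetherian hypothesis in \cite{BWY}. It also applies to the \emph{strong} Dixmier--Moeglin equivalence of Bell, Launois and Nolan \cite{BLN}, whose definition is recalled in \S2. A ring is \emph{Jacobson} if each prime ideal is an intersection of (left) primitive ideals.

\begin{theorem}\label{thm:main2}
Let $R$ and $S$ satisfy \eqref{eq:dim} and have homeomorphic spectra. If $R$ satisfies the Dixmier--Moeglin equivalence, then $S$ satisfies it if and only if $S$ is Jacobson. The same statement holds for the strong Dixmier--Moeglin equivalence.
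\end{theorem}

A left noetherian algebra of dimension less than $|k|$ is Jacobson \cite[II.7.16]{BG}, and the topology of its spectrum is determined by the inclusion order. Thus Theorem \ref{thm:main2} contains \cite[Theorem 1.1]{BWY}.

The link between rationality and countability conditions on ideals goes back to Dixmier \cite{Dix} and Irving \cite{Irv}. Versions for countable-dimensional algebras without chain conditions appear in \cite[Proposition 3.4]{AB} and \cite{Pet}, and a Poisson analogue of the theorem of Bell, Wang and Yee is proved in \cite{LWW}. These results concern transcendence degree zero.

The closest precedents for Theorem \ref{thm:main1}(b) are commutative. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} proved that the Zariski topology determines a geometrically integral normal projective variety of dimension at least two over an uncountable field of characteristic zero. Castle and O'Gorman \cite{CO} treat irreducible quasi-projective varieties over uncountable algebraically closed fields of any characteristic, up to normalization and purely inseparable maps. Their conclusions are finer than ours, which is birational. However, their theorems do not apply in our setting. The spectrum of $R/P$ looks commutative only after a possibly infinite family of closed subsets has been deleted, and $C(R/P)$ need not be finitely generated. We therefore prove a reconstruction result from scratch (Theorem \ref{thm:comm}). It allows both of these features, and it holds over all uncountable fields.

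The proof transports the level sets of a function $x\in C$ through the homeomorphism and shows that they become the fibres of a map to a curve. Comparing $x$, $y$, $x-y$ and $x/y$ then makes the affine group of $k$ act on that curve, and this recovers the field operations. Several of these ideas have antecedents. Recognizing pencils from disjoint divisors is central to \cite{BPS,KLOS}. Recovering a field from configurations of one-dimensional subfields is the method of \cite{EH} and \cite{BT}. The descent to a small subfield in Lemma \ref{lem:centroid} follows \cite{BWY}.

Section 2 reduces the problem to commutative algebra and contains the proof of Theorem \ref{thm:main2}. The curves are constructed in \S3, and the proof of Theorem \ref{thm:main1} is completed in \S4. The examples in \S5 show that both theorems are sharp.

\section{Generic subsets and the Dixmier--Moeglin equivalence}

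If $k$ or $k'$ is countable, then \eqref{eq:dim} makes both algebras finite-dimensional and both theorems are trivial. We therefore fix an infinite cardinal $\kappa$ with
\[
\dim_kR,\ \dim_{k'}S\le\kappa<|k|,\ |k'|.
\]
\emph{Small} means of cardinality at most $\kappa$, and \emph{almost all} means all outside a small set. We use Amitsur's well-known results that a division $k$-algebra of small dimension is algebraic, and that a commutative $k$-algebra of small dimension is Jacobson.

A subset of the spectrum of a prime ring is \emph{generic} if it contains the intersection of a small family of nonempty open sets. A subset of a generic set $U$ is generic if and only if it contains the intersection of a small family of nonempty relatively open subsets of $U$. Hence homeomorphisms between generic sets preserve genericity.

A \emph{model} of a field extension $K/k$ is a $k$-subalgebra of small dimension with fraction field $K$. It is \emph{standard} if it has the form $C_0\otimes_Fk$ for small fields $F\subseteq k$ and $F\subseteq C_0\subseteq K$. Every model can be written as $A_0\otimes_Fk$, where $F$ is a small field containing the structure constants of a basis that includes $1$. Inverting the nonzero elements of $A_0$ then gives a standard model.

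By \emph{enlarging $F$} we mean replacing $F$ by a larger small field $F_1\subseteq k$, and $C_0$ by $\Frac(C_0\otimes_FF_1)$. This localizes the model and replaces its spectrum by a generic subset. By enlarging $F$ we can move the spectrum inside any given generic subset, and we can place any small subset of $K$ inside $C_0$.

We need three facts about extended centroids; see \cite[Theorem 1]{Mar} and \cite[\S\S1.3, 1.8]{Lor08}. Let $B$ be the central closure of a prime ring, let $Z$ be its centre, and let $A$ be a commutative $Z$-algebra.
\begin{enumerate}
\item[(C1)] A prime ideal $Q$ of $B\otimes_ZA$ with $Q\cap B=0$ equals $B\otimes_Z(Q\cap A)$.
\item[(C2)] If $A$ is a field, then $B\otimes_ZA$ is prime with extended centroid $A$.
\item[(C3)] If $a\neq0$ and $b$ are elements of a prime ring with $awb=bwa$ for all $w$, then $b=za$ for some $z$ in the extended centroid.
\end{enumerate}

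\begin{lemma}\label{lem:centroid}
Let $R$ be a prime $k$-algebra of small dimension. Then $C(R)/k$ has a standard model $A$ such that $\Spec(A)$ is homeomorphic to a generic subset of $\Spec(R)$.
\end{lemma}

\begin{proof}
Using structure constants, write $R=R_0\otimes_Fk$ with $F$ and $R_0$ small. Then $R_0$ is prime. The field $C_0=C(R_0)$ is small, since an element $c$ is determined by any pair $(r,cr)\in R_0^2$ with $r\ne0$. Put
\[
B=R_0C_0,\qquad A=C_0\otimes_Fk,\qquad \widetilde R=B\otimes_Fk=B\otimes_{C_0}A.
\]
In this proof $I$ denotes a nonzero ideal of $R_0$. Every $s\in\widetilde R$ satisfies $Is\subseteq R$ for some $I$, and $Is=0$ implies $s=0$. The ring $\widetilde R$ is generated by $R$ and central elements.

The set $U=\{P\in\Spec(R):P\cap R_0=0\}$ is generic. For $P\in U$, let $\widetilde P$ be the set of $s\in\widetilde R$ such that $Is\subseteq P$ for some $I$. This is an ideal with $\widetilde P\cap R=P$ and $\widetilde P\cap B=0$. It is also prime: if $s\widetilde Rs'\subseteq\widetilde P$ and $Is,Is'\subseteq R$, then $(Is)R(Is')\subseteq P$, so $s$ or $s'$ lies in $\widetilde P$. By (C1), $\widetilde P=B\otimes\mathfrak p$ for a prime $\mathfrak p$ of $A$.

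Conversely, let $\mathfrak p\in\Spec(A)$. Applying (C2) to $\Frac(A/\mathfrak p)$ shows that $B\otimes\mathfrak p$ is prime. Its contraction $P$ to $R$ lies in $U$ and satisfies $\widetilde P=B\otimes\mathfrak p$. We thus have a bijection $U\to\Spec(A)$.

An element $\sum b_i\otimes a_i$ of $R$, with the $b_i$ linearly independent over $C_0$, lies in $P$ exactly when all $a_i$ lie in $\mathfrak p$. If $a\in A$ and $Ia\subseteq R$, then $a\in\mathfrak p$ exactly when $Ia\subseteq P$. So the bijection is a homeomorphism. Taking $P=0$ shows that $A$ is a domain.

It remains to identify $K=\Frac(A)$ with $C(R)$. We work in $B\otimes_{C_0}K=RK$. If $z=a/b\in K$ and $Ia,Ib\subseteq R$, then multiplication by $z$ maps the nonzero ideal $bIR$ of $R$ into $R$. This gives a $k$-embedding $K\to C(R)$. Given $c\in C(R)$, choose $0\neq r\in R$ with $s=cr\in R$. Then $rws=swr$ for all $w\in R$, and hence for all $w\in RK$. By (C2) and (C3), $s=zr$ for some $z\in K$. Thus $c=z$.
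\end{proof}

\begin{lemma}\label{lem:height}
Let $A=C_0\otimes_Fk$ be a standard model of $K/k$. Suppose that each of the tuples $x_1,\dots,x_r\in C_0$ and $a_1,\dots,a_r\in k$ is algebraically independent over $F$. Then $(x_1-a_1,\dots,x_r-a_r)$ is a proper ideal whose minimal primes all have height $r$. Consequently the Krull dimension of $A$ equals $\trdeg_kK$ in $\mathbb N\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The ring $A$ is free over $F(x_1,\dots,x_r)\otimes_Fk$, in which the $x_i-a_i$ generate a maximal ideal of height $r$. So the ideal is proper, and by going down its minimal primes have height at least $r$.

Next, $A$ is the directed union of the noetherian rings $E\otimes_Fk$, where $E\subseteq C_0$ is finitely generated over $F(x_1,\dots,x_r)$. It is free over each of them. By going down, a prime minimal over the $x_i-a_i$ contracts to such a prime of $E\otimes_Fk$, and the latter has height at most $r$ by Krull's theorem. A finite chain of primes of $A$ stays strict in some $E\otimes_Fk$, so the height in $A$ is at most $r$.

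The last assertion follows because $\trdeg_FC_0=\trdeg_kK$, the extension $k/F$ has infinite transcendence degree, and Krull dimension never exceeds transcendence degree.
\end{proof}

\begin{lemma}\label{lem:back}
Let $A=C_0\otimes_Fk$ and $A'=C_0'\otimes_{F'}k'$ be standard models, and let $\phi$ be a homeomorphism between generic subsets of their spectra. After enlarging $F$ and $F'$, beyond any prescribed small sets, $\phi$ restricts to a homeomorphism $\Spec(A)\to\Spec(A')$.
\end{lemma}

\begin{proof}
Enlarge $F$ and $F'$ alternately, so that the resulting spectra lie in the domain and range of $\phi$ and satisfy $X_n\supseteq\phi^{-1}(X_n')\supseteq X_{n+1}$. The unions of the two chains of fields are small. They give models with spectra $\bigcap X_n$ and $\bigcap X_n'$.
\end{proof}

A homeomorphism $\Psi$ as in Theorem \ref{thm:main1} identifies $\Spec(R/P)$ with $\Spec(S/\Psi(P))$. The three lemmas therefore give
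\begin{equation}\label{eq:trdeg}
\trdeg_kC(R/P)=\trdeg_{k'}C(S/\Psi(P))\quad\text{in }\mathbb N\cup\{\infty\}.
\end{equation}
Lemmas \ref{lem:centroid} and \ref{lem:height} also show that
\begin{equation}\label{eq:rat}
P\text{ is rational}\iff\{0\}\text{ is a generic subset of }\Spec(R/P).
\end{equation}

Following \cite{BLN}, we attach three numbers in $\mathbb N\cup\{\infty\}$ to a prime $P$:
\begin{itemize}
\item the transcendence degree of $C(R/P)$;
\item the least height of a primitive ideal of $R/P$;
\item the least $d$ such that the primes of $R/P$ of height greater than $d$ are not dense.
\end{itemize}
They vanish exactly when $P$ is rational, primitive, and locally closed, respectively. The \emph{strong Dixmier--Moeglin equivalence} asks that they be equal for every $P$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
In an algebra of small dimension, primitive ideals are rational. Indeed, the extended centroid of a primitive factor embeds in the endomorphism ring of a faithful simple module \cite[\S1.6]{Lor08}, and this is a division algebra of small dimension.

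Suppose that $R$ satisfies the Dixmier--Moeglin equivalence and that $S$ is Jacobson. Then the locally closed primes of $S$ are primitive. If $\Psi(P)$ is rational, then $P$ is rational by \eqref{eq:trdeg}. So $P$ is locally closed, and hence so is $\Psi(P)$. Thus $S$ satisfies the equivalence. In this situation $\Psi$ matches the primitive ideals of $R$ and $S$, so by \eqref{eq:trdeg} it preserves all three numbers above. Hence the strong equivalence also passes from $R$ to $S$.

Conversely, suppose that $S$ satisfies the equivalence. Let $Q$ be a prime of $S$ and let $s_0\notin Q$. Choose $s_{n+1}\in s_nSs_n\setminus Q$ recursively, and let $Q'\supseteq Q$ be an ideal maximal with respect to containing no $s_n$. Then $Q'$ is prime, and every strictly larger prime contains some $s_n$. By \eqref{eq:rat}, $Q'$ is rational, and therefore primitive. Since $s_0\notin Q'$, it follows that $S$ is Jacobson.
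\end{proof}

\section{Level sets and pencils}

By Lemma \ref{lem:centroid}, Theorem \ref{thm:main1}(b) reduces to the following statement. Its proof occupies this section and the next.

\begin{theorem}\label{thm:comm}
Let $A$ and $A'$ be models of $K/k$ and $K'/k'$, with $\trdeg_kK\ge2$. Suppose that there is a homeomorphism $\phi$ from a generic subset of $\Spec(A)$ onto a generic subset of $\Spec(A')$. Then there is an isomorphism $K^{\perf}\to K'^{\,\perf}$ carrying the elements algebraic over $k$ onto those algebraic over $k'$.
\end{theorem}

We begin with some reductions. The field $K$ is the union of a small family of finitely generated extensions of $k$, so the algebraic closure of $k$ in $K$ has small dimension. After localizing, we may assume that it lies in $A$, and we take it as the base field. Passing to perfect closures changes neither the spectra nor the smallness of the dimensions. So we assume from now on that \emph{$k,K,k',K'$ are perfect, and that $k$ and $k'$ are algebraically closed in $K$ and $K'$}.

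Let $\Omega$ be an algebraic closure of $k'$. Then $\cK=K'\otimes_{k'}\Omega$ is a perfect field. Localize $A'\otimes_{k'}\Omega$ to a standard model
\[
\cA=H\otimes_F\Omega
\]
of $\cK/\Omega$. After countably many enlargements, we may assume that $F$ is algebraically closed and $H$ is perfect. We keep these properties whenever we enlarge $F$ again. Each statement below involves finitely many elements of $K$, and is asserted for all sufficiently large $F$.

The closed points of $\Spec(\cA)$ form the set $Y$ of $F$-embeddings $H\to\Omega$. Since $\cA$ is Jacobson, we identify closed sets with their sets of closed points. We regard elements of $\cA$ as functions on $Y$, and note that a nonzero element of $H$ vanishes nowhere.

For a field $F\subseteq E\subseteq H$, let $Y_E$ be the set of $F$-embeddings $E\to\Omega$. The restriction map $Y\to Y_E$ is onto, and we call its fibres \emph{$E$-fibres}. Unless another base is named, \emph{independent} means algebraically independent over $F$. We will glue embeddings in two ways.
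\begin{enumerate}
\item[(G1)] Embeddings of independent subfields of $H$ that have independent images extend to a common point of $Y$.
\item[(G2)] If $L$ is algebraically closed in $H$ and algebraic over $L\cap E$, then embeddings of $L$ and $E$ that agree on $L\cap E$ extend to a common point of $Y$.
\end{enumerate}
The first holds because independent extensions of an algebraically closed field are linearly disjoint. For the second, $L\cap E$ is algebraically closed in $E$, so $L\otimes_{L\cap E}E$ has a unique prime ideal. Any map from this ring to $\Omega$ therefore factors through the field $LE$.

Let $\psi$ be the projection $\Spec(\cA)\to\Spec(A')$ followed by $\phi^{-1}$. For $x\in K\setminus k$ and $a\in k$, define
\[
D^x_a=\psi^{-1}\bigl(V(x-a)\bigr)\subseteq Y .
\]
We say that $D_a^x$ \emph{has level $E$} if $E$ is finitely generated over $F$ and $D^x_a$ is defined by equations in $E\otimes_F\Omega$. The set of such fields $E$ is small. A \emph{divisor} is the zero set of a prime of height one.

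\begin{lemma}\label{lem:level}
Let $x\in K\setminus k$.
\begin{enumerate}
\item[(i)] The sets $D^x_a$ are pairwise disjoint, and almost all are nonempty. Each has some level, and its irreducible components are divisors.
\item[(ii)] If $x,y\in K$ are algebraically independent over $k$, then there is a small field $k_0\subseteq k$ with the following property. Whenever $a,b\in k$ are algebraically independent over $k_0$, the set $D^x_a\cap D^y_b$ is nonempty and contains no divisor.
\item[(iii)] A nonzero $f\in\cA$ vanishes on a component of $D^x_a$ for only a small set of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:back}, we may assume that $A$ and $A'$ are standard, that $x$ and $y$ lie in the small field $C_0$ defining $A$, and that $\phi$ maps $\Spec(A)$ onto $\Spec(A')$. The complement of $\phi(V(x-a))$ is then quasi-compact, so this closed set is defined by finitely many equations.

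Lemma \ref{lem:height} gives the heights of the minimal primes over $(x-a)$ and $(x-a,y-b)$. In the cases it does not cover, these are unit ideals. Such heights are preserved by $\phi$, by the flat integral extension $A'\subseteq A'\otimes\Omega$, and by localization.

Every nonzero element of $A'\otimes\Omega$ divides a nonzero element of $A'$. So $\Spec(\cA)$ contains the full preimage of a generic subset of $\Spec(A')$. The assertions about nonemptiness follow from Lemma \ref{lem:height}, applied to a standard model of $K$ whose spectrum maps into this subset. This proves (i) and (ii).

For (iii), fix a finitely generated $E$ with $f\in E\otimes_F\Omega$. Suppose that $D^x_a$ has level $E$ and that $f$ vanishes on one of its components. The prime of that component contracts to one of the finitely many height one primes of $E\otimes_F\Omega$ containing $f$. By disjointness, different $a$ give different primes. So each $E$ accounts for finitely many $a$.
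\end{proof}

If $D^x_a$ has level $E$, then it is the preimage of a closed subset of the noetherian space $Y_E$. By faithful flatness, each component of that subset is dominated by a component of $D^x_a$ and has codimension one.

\begin{lemma}\label{lem:pencil}
Let $x\in K\setminus k$. There is an element $t\in H\setminus F$ that is constant on every component of every $D^x_a$. If $L_x$ denotes the algebraic closure of $F(t)$ in $H$, then each such component is an $L_x$-fibre.
\end{lemma}

\begin{proof}
Choose $E$ and a non-small set $J\subseteq k$ such that $D^x_a$ is nonempty of level $E$ for all $a\in J$. Let $X$ be an affine $F$-variety with function field $E$, and put $n=\dim X$. Then $Y_E$ is the set of points of $X(\Omega)$ that are generic over $F$.

For $a\in J$, let $W_a\subseteq X_\Omega$ be the closure of one component of the image of $D^x_a$. These are distinct irreducible hypersurfaces. Every point of $Y$ lying over $W_a$ belongs to $D^x_a$, so no two of the $W_a$ share an $F$-generic point of $X$. Let $s_a$ be a finite tuple generating the field of definition of $W_a$. Thus an element of $\Aut(\Omega/F)$ preserves $W_a$ if and only if it fixes $s_a$.

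Enlarge $F$ and replace $J$ by a non-small subset so that $d=\trdeg_FF(s_a)$ is the same for all $a\in J$ and is as small as possible. Only a small number of hypersurfaces are defined over $F$, so $d\ge1$. The pairs $(W_a,s_a)$ lie in a small number of $\Aut(\Omega/F)$-orbits, so we may assume that all are conjugate to one pair $(W,s)$.

Some two of the fields $F(s_a)$ are independent, since otherwise adjoining one $s_a$ to $F$ would lower $d$. As $F$ is algebraically closed, all independent pairs of conjugates of $s$ are conjugate to one another. We conclude:
\begin{enumerate}
\item[($*$)] If $(W',s')$ is conjugate to $(W,s)$ and $\trdeg_FF(s,s')=2d$, then $W\cap W'$ contains no $F$-generic point of $X$.
\end{enumerate}

Let $v\in W$ be generic over $F(s)$. Since $W$ is not defined over $F$, the point $v$ is $F$-generic in $X$. Hence $s$ has transcendence degree $d-1$ over $F(v)$.

Suppose that $s$ is not purely inseparable over $F(v)$. Then $(W,s)$ has a conjugate $(W',s')$ over $F(v)$ such that $s'\neq s$ and $s'$ is independent of $s$ over $F(v)$. Thus
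\[
\trdeg_FF(v,s,s')=n+2d-2 .
\]
But $v\in W\cap W'$ and $W\ne W'$, so $v$ has transcendence degree at most $n-2$ over $F(s,s')$. Therefore $\trdeg_FF(s,s')=2d$, contradicting ($*$).

It follows that $d=1$ and that $s=f(v)$ for a tuple $f$ from $E^{\perf}\subseteq H$. Suppose that $\xi\in Y$ and $f(\xi)=s_a$. An automorphism taking $v$ to $\xi|_E$ takes $s$ to $s_a$, and hence takes $W$ to $W_a$. So $\xi\in D^x_a$.

Now let $N$ be a component of any $D^x_b$. The tuple $f$ maps $N$ into an irreducible curve, namely the locus of $s$ over $F$. Suppose that this map is nonconstant. The coordinate ring of $N$ is the union of a small directed family of finitely generated $\Omega$-algebras containing $f$. By Chevalley's theorem, each of these has cofinite image in the curve. So $f(N)$ contains almost all points of the curve, and $N$ meets $D^x_a$ for some $a\ne b$. This is impossible. Hence $f$ is constant on $N$, and we take $t$ to be a coordinate of $f$ outside $F$.

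Each element of $L_x$ takes finitely many values on the irreducible set $N$, so $N$ lies in one $L_x$-fibre. That fibre is a proper closed set, and it is irreducible because $L_x$ is algebraically closed in $H$. Since $N$ is a divisor, the two coincide.
\end{proof}

By the observation preceding Lemma \ref{lem:pencil}, the function $t$ takes finitely many values on each $D^x_a$. Applying Lemma \ref{lem:level}(iii) to the elements $t-\lambda$, we also see that for every small field $F_1\subseteq\Omega$,
\begin{equation}\label{eq:transc}
\text{for almost all $a$, every value of $t$ on $D^x_a$ is transcendental over $F_1$.}
\end{equation}

A \emph{triple} will mean $(x,y,z)$, where $x,y\in K$ are algebraically independent over $k$ and either $z=x-y$ or $z=x/y$. Nonzero scalars $a,b,c\in k$ are \emph{matched} if $c=a-b$ or $c=a/b$, respectively. For matched scalars,
\begin{equation}\label{eq:web}
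\text{the intersection of any two of $D^x_a$, $D^y_b$, $D^z_c$ is contained in the third.}
\end{equation}

By Lemma \ref{lem:level}(ii), the fields $L_x,L_y,L_z$ are distinct, and hence pairwise independent. Their compositum has transcendence degree two. Otherwise \eqref{eq:transc} and (G1) would let us choose $a,b,c$ in succession, not matched, with $D^x_a\cap D^y_b\cap D^z_c\neq\emptyset$. This would contradict \eqref{eq:web} and disjointness.

The field $L_x$ need not be finitely generated. The next lemma removes this difficulty.

\begin{lemma}\label{lem:curve}
Let $x\in K\setminus k$. There is a smooth projective curve $T$ over $F$ with $F(T)\subseteq L_x$ whose associated map $\pi\colon Y\to T(\Omega)$ has the following property. For almost all $a$, we have $D^x_a=\pi^{-1}(\Delta^x_a)$ for a nonempty finite set $\Delta^x_a\subseteq T(\Omega)\setminus T(F)$.
\end{lemma}

\begin{proof}
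Choose a triple $(x,y,z)$ with $z=x-y$. Fix $c\ne0$ and a point $\zeta\in D^z_c$, and let $E$ be a level of $D^z_c$ containing $t$. Put $M=L_x\cap EL_y$.

The field $ML_y$ is finitely generated over $L_y$, because it lies in $EL_y$. Since $M$ and $L_y$ are linearly disjoint over $F$, the field $M$ is finitely generated over $F$. So it is a finite extension of $F(t)$. Let $T$ be the curve with function field $M$.

By \eqref{eq:transc}, for almost all $a$ the values of $t$ on $D^x_a$ are transcendental over $\zeta(L_z)$. Take such an $a$, and put $b=a-c$. Suppose that $\xi\in D^x_a$ and that $\xi'\in Y$ agrees with $\xi$ on $M$.

By (G1), some point $\eta$ agrees with $\xi$ on $L_x$ and with $\zeta$ on $L_z$. Then $\eta\in D^x_a\cap D^z_c\subseteq D^y_b$. By (G2), some point $\eta'$ agrees with $\xi'$ on $L_x$ and with $\eta$ on $EL_y$. Then $\eta'\in D^z_c\cap D^y_b\subseteq D^x_a$, and so $\xi'\in D^x_a$.

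Thus $D^x_a$ is a union of $M$-fibres. There are finitely many of them, because $t$ takes finitely many values on $D^x_a$.
\end{proof}

The sets $\Delta^x_a$ are pairwise disjoint, so almost all of them avoid any given small subset of $T(\Omega)$. Call the pair $(T,\pi)$ \emph{minimal} if there is no morphism of curves $T\to T'$ over $\Omega$, of separable degree greater than one, such that almost all $\Delta^x_a$ are unions of its fibres.

Minimal pairs exist. Indeed, a non-small family of the $\Delta^x_a$ have the same cardinality, and this cardinality bounds the separable degree of any such morphism. We may therefore compose $\pi$ with one of largest separable degree and enlarge $F$.

\section{Reconstruction of the extended centroid}

We keep the notation of \S3. A \emph{perfect isomorphism} between smooth projective curves over $\Omega$ is a bijection of their $\Omega$-points whose graph is Zariski closed. Two such maps that agree at infinitely many points are equal.

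In characteristic zero, perfect isomorphisms are isomorphisms. In characteristic $p$, both projections of the graph are purely inseparable. The ratio of their degrees then defines a homomorphism from the group of perfect automorphisms of $T$ to $p^{\mathbb Z}$, with kernel $\Aut(T)$. The perfect automorphisms of $\mathbb P^1$ are the maps $s\mapsto\mu(s^q)$ with $\mu\in\mathrm{PGL}_2(\Omega)$. Here and below, $q\in p^{\mathbb Z}$ in characteristic $p$, and $q=1$ in characteristic zero.

\begin{lemma}\label{lem:gamma}
Let $(x,y,z)$ be a triple, and let $(T_x,\pi_x)$ and $(T_y,\pi_y)$ be minimal pairs for $x$ and $y$. Then for almost all $a$ and $b$, the sets $\Delta^x_a$ and $\Delta^y_b$ are single points $\alpha_x(a)$ and $\alpha_y(b)$. Moreover, there are perfect isomorphisms $\gamma_c\colon T_x\to T_y$, defined for almost all $c$, such that the equation
\[
\gamma_c(\alpha_x(a))=\alpha_y(b)\qquad(a,b,c\text{ matched})
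\]
holds in both of the following ranges:
\begin{enumerate}
\item[(i)] for each such $c$, it holds for almost all $a$;
\item[(ii)] for each $a$ outside a small set, it holds for almost all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(T_z,\pi_z)$ from Lemma \ref{lem:curve}. The image of $(\pi_x,\pi_y,\pi_z)$ is the set of $F$-generic points of an irreducible surface $\Sigma\subseteq T_x\times T_y\times T_z$ over $F$. This surface dominates the product of any two of the factors.

Hence, for $w\in T_z(\Omega)\setminus T_z(F)$, every component of the fibre $\Sigma_w\subseteq T_x\times T_y$ is a curve mapping onto both $T_x$ and $T_y$. For each $c\neq0$ for which $\Delta^z_c$ is defined, put
\[
\Gamma_c=\bigcup_{w\in\Delta^z_c}\Sigma_w .
\]

Fix $c$. For almost all $a$, each $u\in\Delta^x_a$ is transcendental over $F(w)$ for every $w\in\Delta^z_c$. Any point $(u,v,w)\in\Sigma$ with such $u$ and $w$ is $F$-generic, so it lifts to $D^x_a\cap D^z_c$. By \eqref{eq:web}, and the same argument with $x$ and $y$ exchanged,
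\begin{equation}\label{eq:stable}
\Gamma_c(\Delta^x_a)\subseteq\Delta^y_b\quad\text{and}\quad\Gamma_c^{-1}(\Delta^y_b)\subseteq\Delta^x_a
\end{equation}
for almost all $a$ and the matching $b$.

The relations $\Theta_n=(\Gamma_c^{-1}\circ\Gamma_c)^n$ on $T_x$ are closed, reflexive and symmetric. They have finite fibres and increase with $n$. Outside a finite set of points $u$, the fibre $\Theta_n(u)$ has a constant size $m_n$. By \eqref{eq:stable}, almost all $\Delta^x_a$ are stable under every $\Theta_n$. Infinitely many of these stable sets have the same size, so the $m_n$ are bounded.

Choose $n$ with $m_{2n}=m_n$. Then $\Theta_n$ is an equivalence relation outside a finite set. The map $u\mapsto\Theta_n(u)\in\mathrm{Sym}^{m_n}(T_x)$ is constructible, so it becomes rational after composition with a power of Frobenius. We obtain a morphism from $T_x$ to a curve whose general fibres are the equivalence classes. Almost all $\Delta_a^x$ are unions of its fibres, so minimality gives $m_n=1$.

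Thus a general point of $T_y$ is related by $\Gamma_c$ to exactly one point of $T_x$. The same holds with the curves exchanged. So $\Gamma_c$ is irreducible and both of its projections are purely inseparable. It is therefore the graph of a perfect isomorphism $\gamma_c$.

Now fix $a\ne0$ for which $\Delta^x_a$ is defined. For almost all $c$, the matching $b$ has the property that every $u\in\Delta^x_a$ is independent of every $v\in\Delta^y_b$. By (G1), each such pair $(u,v)$ lifts to a point of $D^x_a\cap D^y_b\subseteq D^z_c$. Hence $v=\gamma_c(u)$. Since $\gamma_c$ is bijective, both sets are single points, and (ii) holds. Finally, (i) follows from \eqref{eq:stable}.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a field embedding $\sigma\colon k\to\Omega$ such that for each $x\in K\setminus k$ there is a unique $x'\in\cK\setminus\Omega$ with
\begin{equation}\label{eq:xprime}
D^x_a=\{\xi\in Y: x'(\xi)=\sigma(a)\}\quad\text{for almost all }a\in k .
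\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y\in K$ algebraically independent over $k$, together with minimal pairs for them. Let $G=k\rtimes k^\times$ be the group of affine transformations of $k$. Consider those $g\in G$ for which some perfect automorphism $\theta(g)$ of $T_x$ satisfies
\[
\theta(g)(\alpha_x(a))=\alpha_x(ga)\quad\text{for almost all }a .
\]
They form a subgroup, on which $\theta$ is a well-defined injective homomorphism.

By Lemma \ref{lem:gamma}(i), the map $\gamma_{c_0}^{-1}\gamma_c$ realizes $a\mapsto a+c_0-c$ when $z=x-y$, and realizes $a\mapsto ac_0/c$ when $z=x/y$. Here $c$ and $c_0$ are arbitrary outside a small set. So every translation and every dilation is realized, and $\theta$ is defined on all of $G$.

Let $G_0=\theta^{-1}(\Aut(T_x))$. Since $G/G_0$ embeds in $\mathbb Z$, the group $G_0$ contains all translations and infinitely many dilations. It therefore has no abelian subgroup of finite index. The automorphism group of a curve of positive genus does have one, so $T_x\cong\mathbb P^1$.

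By the Lie--Kolchin theorem, $\theta$ maps a subgroup of finite index in $G_0$ into a Borel subgroup of $\mathrm{PGL}_2(\Omega)$. A nontrivial commutator in this subgroup is a translation whose image is unipotent. Place the fixed point of that image at $\infty$. Its centralizer then consists of translations, so
\[
\theta(a\mapsto a+d)=(s\mapsto s+\sigma(d))
\]
for an injective additive map $\sigma\colon k\to\Omega$. We scale the coordinate so that $\sigma(1)=1$.

In particular, $k$ and $\Omega$ have the same characteristic. In characteristic $p$ the group $k^\times$ is $p$-divisible, because $k$ is perfect. So $G_0=G$ in every characteristic. The image of the dilation by $c$ normalizes the translations by $\sigma(k)$, so it has the form $s\mapsto u_cs+w_c$. Conjugating a translation gives $\sigma(cd)=u_c\sigma(d)$. Taking $d=1$ gives $u_c=\sigma(c)$, so $\sigma$ is a field embedding.

Now take $z=x-y$. Fix $c_0$ for which $\gamma_{c_0}$ is defined, and fix $a_0$ as in Lemma \ref{lem:gamma}(ii) with $\alpha_x(a_0)\neq\infty$. For almost all $c$, parts (ii) and (i) of that lemma give
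\[
\gamma_c(\alpha_x(a_0))=\alpha_y(a_0-c)=\gamma_{c_0}(\alpha_x(a_0+c_0-c)).
\]
That is, $\alpha_x(a_0+d)=\alpha_x(a_0)+\sigma(d)$ for almost all $d$. After translating the coordinate, we have $\alpha_x(a)=\sigma(a)$ for almost all $a$. Then $x'=\pi_x$ satisfies \eqref{eq:xprime}.

Next let $y$ be any element algebraically independent of $x$ over $k$. Apply Lemma \ref{lem:gamma} to $(x,y,x-y)$, using the minimal pair $(\mathbb P^1,x')$. For a fixed $c$, we get $\alpha_y(b)=\gamma_c(\sigma(b)+\sigma(c))$ for almost all $b$. So $y'=\gamma_c^{-1}\circ\pi_y-\sigma(c)$ satisfies \eqref{eq:xprime} for $y$, with the same $\sigma$. It lies in $\cK$ because $\cK$ is perfect. Repeating this step once reaches every element of $K\setminus k$.

For uniqueness, note that the difference of two candidates lies in $H$ once $F$ is large. It vanishes at a point of $Y$, so it is zero.
\end{proof}

The last lemma does not involve $\phi$. It says that Frobenius is the only ambiguity in \eqref{eq:xprime}.

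\begin{lemma}\label{lem:rigid}
Let $f,g\in\cK\setminus\Omega$, and let $\sigma_1,\sigma_2\colon k\to\Omega$ be field embeddings. Suppose that the subsets $\{f=\sigma_1(a)\}$ and $\{g=\sigma_2(a)\}$ of $Y$ coincide for almost all $a$. Then for some $q$ we have $g=f^q$ and $\sigma_2(a)=\sigma_1(a)^q$ for all $a\in k$.
\end{lemma}

\begin{proof}
We may assume that $f,g\in H$. The image of $(f,g)$ is the set of $F$-generic points of an irreducible subvariety of $\mathbb A^2$. For almost all $a$, the horizontal and vertical lines through $(\sigma_1(a),\sigma_2(a))$ each meet this image in exactly that point. So the subvariety is a curve whose two projections are purely inseparable.

Hence there are $\mu\in\mathrm{PGL}_2(\Omega)$ and $q$ with $g=\mu(f^q)$ and $\sigma_2(a)=\mu(\sigma_1(a)^q)$ for almost all $a$. It follows that $\mu$ is additive and multiplicative on a Zariski dense set of pairs, so $\mu$ is the identity. Finally, two additive maps on $k$ that agree at almost all points are equal.
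\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Define $\iota\colon K\to\cK$ by $\iota=\sigma$ on $k$ and $\iota(x)=x'$ on $K\setminus k$. We first check that
\begin{equation}\label{eq:hom}
\iota(x+y)=\iota(x)+\iota(y),\qquad\iota(xy)=\iota(x)\iota(y).
\end{equation}

If $x$ or $y$ lies in $k$, this follows from Lemma \ref{lem:sigma} and its uniqueness assertion. Suppose next that $x$ and $y$ are algebraically independent over $k$. Take $F$ so large that $H$ contains all the terms in \eqref{eq:hom}. For $a,b$ algebraically independent over a suitable small field, Lemma \ref{lem:level}(ii) gives a point of
\[
D^x_a\cap D^y_b\subseteq D^{x+y}_{a+b}\cap D^{xy}_{ab},
\]
and \eqref{eq:xprime} applies to all four sets. Both identities hold at this point, and hence hold in $H$.

In the remaining case $k(x,y)$ has transcendence degree one, so we can choose $w\in K$ transcendental over it. The earlier cases give
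\[
\iota(x+y)+\iota(w)=\iota(x+y+w)=\iota(x)+\iota(y+w)=\iota(x)+\iota(y)+\iota(w),
\]
and the same computation works for products. Thus $\iota$ is a field embedding.

Next let $h\in\mathrm{Gal}(\Omega/k')$. It acts on $\cK$ and preserves the fibres of $\Spec(A'\otimes\Omega)\to\Spec(A')$. So after enlarging $F$, equation \eqref{eq:xprime} also holds with $h(x')$ and $h\sigma$ in place of $x'$ and $\sigma$. By Lemma \ref{lem:rigid}, we have $h(x')=x'^{\,q}$ and $h\sigma(a)=\sigma(a)^q$. The nonconstant element $x'$ has a finite Galois orbit, so $q=1$.

Therefore $\iota(K)\subseteq K'$ and $\iota(k)\subseteq k'$. Equation \eqref{eq:xprime} now says that, on a generic subset of $\Spec(A')$ depending only on $x$,
\[
\phi(V(x-a))=V(\iota(x)-\iota(a))\quad\text{for almost all }a\in k .
\]

By Lemmas \ref{lem:height} and \ref{lem:back}, we have $\trdeg_{k'}K'\ge2$. So the same construction applies to $\phi^{-1}$, and gives an embedding $\iota'\colon K'\to K$ with $\iota'(k')\subseteq k$. For each $x\in K\setminus k$, the sets $V(x-a)$ and $V(\iota'\iota(x)-\iota'\iota(a))$ then agree on a fixed generic subset for almost all $a$.

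Apply Lemma \ref{lem:rigid} to the field $K\otimes_k\bar k$. It gives $\iota'\iota(x)=x^q$ and $\iota'\iota(a)=a^q$ for all $a\in k$. The second equation shows that $q$ does not depend on $x$. Since $K$ and $k$ are perfect, $\iota'\iota$ maps each of them onto itself. Hence $\iota'$ and $\iota$ are isomorphisms, and $\iota(k)=k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Lemma \ref{lem:centroid}, the map $\Psi$ induces a homeomorphism between generic subsets of the spectra of models of $C/k$ and $C'/k'$. Theorem \ref{thm:comm} gives (b). Part (a) is \eqref{eq:trdeg} when the transcendence degrees are finite. When they are infinite, their equality as cardinals follows from (b).
\end{proof}

\section{Sharpness of the hypotheses}

We first show that the Jacobson condition in Theorem \ref{thm:main2} is not automatic, even when $S$ is finitely generated and has the ascending chain condition on two-sided ideals.

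\begin{example}
Let $k$ be uncountable, and let $N$ be a finitely generated infinite-dimensional nil $k$-algebra \cite{Gol}. Ideals of finite codimension in $k\oplus N$ are finitely generated. So some ideal is maximal among those of infinite codimension. Let $S$ be the quotient by it, and let $\mathfrak m$ be the image of $N$.

Every nonzero ideal of $S$ has finite codimension. Since $S$ is finitely generated, the product of two such ideals also has finite codimension, and so $S$ is prime. A finite-dimensional prime algebra has no nonzero nil ideal, so $\Spec(S)=\{0,\mathfrak m\}$. The zero ideal is locally closed. It is not primitive, because $\mathfrak m$ is nil.

Now let $R$ be spanned by the identity and the $\mathbb N\times\mathbb N$ matrices with finitely many nonzero entries. Its spectrum is also a chain of two primes. Both are locally closed and primitive, and hence rational. So $R$ satisfies the Dixmier--Moeglin equivalence, while $S$ does not.
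\end{example}

\begin{example}
The strict inequality \eqref{eq:dim} cannot be weakened for any infinite field $k$. The Jacobson algebras $k$ and $k(t)$ have one-point spectra, and $\dim_kk(t)=|k|$. Both Theorem \ref{thm:main1}(a) and Theorem \ref{thm:main2} fail for this pair. Over $\overline{\mathbb Q}$ they fail even for finitely generated noetherian algebras, by \cite[Example 2.5]{BWY}.
\end{example}

\begin{remark}
Theorem \ref{thm:main1}(b) is false in transcendence degree one, since all irreducible affine complex curves are homeomorphic. Perfect closures are needed in characteristic $p$, since a surface $z^p=f(x,y)$ is homeomorphic to the affine plane but need not be rational \cite{Zar}. Finally, one cannot hope to recover the whole quotient ring of $R/P$ in place of its centre. Tensoring $R$ with a simple algebra with centre $k$ leaves the spectrum unchanged.
\end{remark}

\end{document}
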